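\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ov}{\overline}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{The exact range of migration-driven benefit\\ in the competition for a renewable nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two species feed by mass action on one renewable nutrient in a habitat which does not change in time. They diffuse at rates $D>0$ and $d\ge0$, and the second proliferates $\alpha$ times as fast as the first. It is proved that there is a habitat in which the first species drives the second to extinction, from an open set of initial data, if and only if $\alpha<\max\{D/d,d/D\}$. Thus being faster can offset exactly the same reproductive handicap as being slower. In particular, the rule that the slower of two diffusers prevails in a temporally constant environment fails once the nutrient is modelled explicitly. It fails even in nearly homogeneous habitats with constant yield, although under constant yield no motile species can persist against a sessile one which proliferates faster.
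\end{abstract}

\section{Introduction}
We ask how large a disadvantage in proliferation a species can make up for by the way it moves. Let $u$ and $v$ be the densities of two competitors in a bounded domain $\Omega\subset\R^n$, and let $w$ be the concentration of their common nutrient. We study
\begin{equation}\label{0}
\left\{\begin{array}{rcll}
u_t&=&D\Delta u-\chi\nabla\cdot(u\nabla w)+\big(a(x)w-\mu(x)\big)u,\qquad&x\in\Omega,\ t>0,\\[1mm]
v_t&=&d\Delta v+\big(\alpha a(x)w-\mu(x)\big)v,&x\in\Omega,\ t>0,\\[1mm]
w_t&=&D_w\Delta w+f(x)-\kappa(x)w-b(x)(\beta u+\gamma v)w,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
with nonnegative continuous initial data and homogeneous Neumann conditions for all diffusing components. Here $D,D_w,\alpha,\beta,\gamma$ are positive, $d\ge0$ and $\chi\in\R$. A \emph{habitat} is a smoothly bounded domain $\Omega$ together with positive functions $a,b,\mu,\kappa,f\in C^\infty(\bom)$, which describe growth, uptake, mortality, nutrient loss and nutrient supply. It has \emph{constant yield} if $b=a$.

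Krzy\.zanowski, Winkler and Wrzosek \cite{KWW} treated a sessile competitor and a non-renewable nutrient, that is, $d=0$, $a=b=1$ and $\mu=\kappa=f=0$. For nonconstant $u_0$ and scarce nutrient they showed that $\io\ln\frac vu$ ends up below its initial value by a fixed amount, however large $\alpha$ is. They left renewal and mortality for separate study. With these two effects present a species can die out, and the question becomes whether motility can decide which one does.

The classical results suggest that greater random motility cannot help. In a well-stirred chemostat the species with the lower break-even concentration wins \cite{Hsu}, and in \eqref{0} this is $v$ when $\alpha>1$. In logistic competition models with time-independent coefficients, the slower of two otherwise identical species cannot be invaded (Hastings \cite{Ha}), and in fact excludes the faster one for all positive data (Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP}). Winkler and Lou \cite{WL} compared mobile with sessile species, finding an advantage for directed movement and a possible disadvantage for random movement. For an explicit renewable and diffusing resource, Thanarajah and Wang \cite{TW} report that under linear uptake the fast mover is excluded, and that it may exclude the slow mover when given a larger uptake rate. For chemostat models with spatial structure see also \cite{HW,CML}.

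Faster diffusion is known to be favoured by certain external influences, such as periodic forcing \cite{HMP} or a current \cite{LoLu}. That fluctuations generated by the populations themselves may act in the same way is a familiar idea in ecology \cite{HM}. The kinetics in \eqref{0}, however, have no sustained oscillations \cite{Hsu}, so these would have to be created by spatial structure. Periodic solutions of an autonomous heterogeneous SIS model were recently found by Li, Song, Zhang and Zhou \cite{LSZZ}. We know of no earlier proof that the faster diffuser can win in \eqref{0} with $\chi=0$ and $\alpha\ge1$.

\medskip\noindent
{\bf Main results.}\quad We use the following notion of competitive success.
\begin{defi}
We say that $u$ \emph{excludes} $v$ in a given habitat if \eqref{0} has a stationary or time-periodic solution $(u_\star,0,w_\star)$, with $u_\star>0$ and $w_\star>0$, having the following property. Every solution which starts sufficiently close to its orbit in $C^0(\bom)\times C^0(\bom)\times W^{1,\infty}(\Omega)$ is global and approaches this orbit exponentially fast, uniformly in $\Omega$.
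\end{defi}

Our main result determines for which pairs of randomly moving species this can happen. Put
\[
\Theta:=\max\Big\{\frac Dd,\frac dD\Big\},\qquad\text{with }\Theta:=\infty\text{ if }d=0 .
\]
\begin{theo}\label{T1}
Let $D,D_w,\alpha,\beta,\gamma$ be positive and $d\ge0$.

i) If $\alpha<\Theta$, then for each $n\ge2$ and each $\chi\in\R$, in particular for $\chi=0$, there is a habitat in $\R^n$ in which $u$ excludes $v$.

ii) If $\chi=0$ and $\alpha\ge\Theta$, then in every habitat in $\R^n$, $n\ge1$, each solution with $v(\cdot,0)\not\equiv0$ satisfies
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-(1-\frac1\alpha)\mu_0t}\qquad\text{for all }t>0
\]
with some $C>0$, where $\mu_0:=\min\mu$.
\end{theo}

Part ii) gives extinction of $u$ unless $\alpha=1$ and $d=D$. In that case the species are identical and neither excludes the other. So for $\chi=0$ the condition $\alpha<\Theta$ is necessary and sufficient. For $d=0$, part i) shows that a benefit of migration for arbitrarily large $\alpha$, as found in \cite{KWW}, remains possible with renewal and mortality, and then amounts to the extinction of the sessile species.

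Let $\chi=0$, $d<D$ and $\alpha>1$. At a steady state with $u>0$, the principal eigenvalue of $D\Delta+aw-\mu$ vanishes, so that of $d\Delta+\alpha aw-\mu$ is positive. The victory of the faster species therefore always rests on oscillations which the system produces by itself.

The habitats that we use to approach the bound $\Theta$ are elaborate, and their yield varies in space. Neither feature is needed for the faster species to win.
\begin{theo}\label{T2}
Let $0<d<D$, $\beta>0$, $\gamma>0$ and $\chi\in\R$.

i) Let $n\ge2$. For each sufficiently large $D_w$ there are a habitat with constant yield in $\R^n$ and $\alpha_0>1$ such that $u$ excludes $v$ whenever $\alpha\in[1,\alpha_0]$.

ii) Let $D<5d$, let $\Omega\subset\R^n$, $n\ge1$, be any smoothly bounded domain, and let $\eta>0$. For each sufficiently large $D_w$, the conclusion of i) holds for a habitat on $\Omega$ in which $f$ and $\kappa$ are constant and
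\[
\frac{\max a}{\min a}\le1+\eta,\qquad\frac{\max\mu}{\min\mu}\le1+\eta .
\]
Moreover, in this habitat $v$ has a positive periodic state which is stable in the absence of $u$, and along which the linearized equation for $u$ grows exponentially.
\end{theo}

The assumption $d>0$ cannot be dropped here.
\begin{theo}\label{T3}
Let $d=0$, $\alpha>1$ and $\chi\in\R$. In a habitat with constant yield, every global classical solution with $v(\cdot,0)>0$ in $\bom$ satisfies $\frac1T\int_0^T\io u\to0$ as $T\to\infty$.
\end{theo}

We emphasize that exclusion in the above sense concerns an open set of initial data, not all of them. Also, for $0<d<D$ we do not determine the optimal bound for $\alpha$ among habitats with constant yield.

Section \ref{s2} contains the two negative results. Section \ref{s3} reduces the construction of habitats to a problem for ODEs. In Section \ref{s4} we solve this problem by letting $u$ generate a nutrient pulse which runs around a ring too fast for $v$ to follow. Theorem \ref{T2} is proved in Section \ref{s5}. Replacing $(u,v)$ by $(\beta u,\gamma v)$, we assume from now on that $\beta=\gamma=1$. A bar denotes a time average, taken over one period unless stated otherwise.

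\section{Obstructions to a migration-driven benefit}\label{s2}
\subsection{A weighted logarithmic functional. Proof of Theorem \ref{T1} ii)}
We begin with two elementary bounds.
\begin{lem}\label{mass}
For each classical solution of \eqref{0}, both $\|w\|_{L^\infty(\Omega)}$ and $\io(u+v)$ are bounded in time. If $\chi=0$, the solution is global.
\end{lem}
\begin{proof}
The maximum principle gives $w\le\max\{\max w(\cdot,0),\max\frac f\kappa\}$. With $c_1:=\max\frac ab$ and $c_2:=\min\{\mu_0,\min\kappa\}$, the function $y:=\io(u+\frac v\alpha+c_1w)$ satisfies $y'\le c_1\io f-c_2y$. If $\chi=0$, then $u$ and $v$ grow at most exponentially.
\end{proof}

The next lemma is the source of the number $\Theta$. Like \cite{KWW}, it compares the logarithms of two densities. As a weight we use the product of a solution and an adjoint solution, as did Liu, Lou, Peng and Zhou \cite{LLPZ}. The monotonicity properties of periodic-parabolic eigenvalues in \cite{LLPZ,LiLo} are its closest predecessors. Here no periodicity is required.
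\begin{lem}\label{holder}
Let $d>0$, $\alpha\ge\Theta$ and $h\in C^1(\bom\times[0,T])$. Suppose that $y,z\in C^{2,1}(\bom\times[0,T])$ are positive, satisfy homogeneous Neumann conditions, and fulfil
\[
y_t=D\Delta y+hy,\qquad z_t\ge d\Delta z+\alpha hz .
\]
Then
\begin{equation}\label{hol}
\Big(\frac1{|\Omega|}\io y(\cdot,T)\Big)^\alpha\le\max_{\bom}\frac{y^\alpha(\cdot,0)}{z(\cdot,0)}\cdot\frac1{|\Omega|}\io z(\cdot,T).
\end{equation}
\end{lem}
\begin{proof}
Put $M:=\io y(\cdot,T)$, and let $\phi>0$ solve $-\phi_t=D\Delta\phi+h\phi$ with Neumann conditions and $\phi(\cdot,T)=1/M$. Define
\[
\rho:=y\phi,\qquad S:=\nabla\ln\rho,\qquad J:=\nabla\ln\frac y\phi .
\]
Then $\rho_t=D\nabla\cdot(\rho J)$, $\io\rho\equiv1$ and $\nabla\ln y=\frac12(S+J)$. Integration by parts yields
\begin{align*}
\frac d{dt}\io\rho\ln z&\ge\io\rho\Big\{\alpha h+d|\nabla\ln z|^2-(DJ+dS)\cdot\nabla\ln z\Big\}
\ge\io\rho\Big\{\alpha h-\frac{|DJ+dS|^2}{4d}\Big\},\\
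\frac d{dt}\io\rho\ln y&=\io\rho\Big\{h-\frac D4|S+J|^2\Big\},\qquad\quad
\frac d{dt}\io\rho\ln\rho=-D\io\rho\,S\cdot J .
\end{align*}
In the derivative of $\mathcal F:=\io\rho\,\big(\ln z-\alpha\ln y+\frac{\alpha-1}2\ln\rho\big)$ the terms containing $h$ and $S\cdot J$ cancel, and we obtain
\[
\mathcal F'\ge\frac D4\io\rho\Big\{\Big(\alpha-\frac Dd\Big)|J|^2+\Big(\alpha-\frac dD\Big)|S|^2\Big\}\ge0 .
\]
By Jensen's inequality, $\io\rho\ln\rho\ge-\ln|\Omega|$ and $\io\rho\ln\frac z\rho\le\ln\io z$. Since $\alpha\ge1$ and $y(\cdot,T)=M\rho(\cdot,T)$, it follows that
\[
\min_{\bom}\ln\frac{z(\cdot,0)}{y^\alpha(\cdot,0)}-\frac{\alpha-1}2\ln|\Omega|\le\mathcal F(0)\le\mathcal F(T)\le\ln\io z(\cdot,T)-\alpha\ln M+\frac{\alpha-1}2\ln|\Omega| .
\]
This is \eqref{hol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} ii)]
We may assume that $u\not\equiv0$ and, after a shift in time, that the solution is smooth and positive. Lemma \ref{holder} applies to $h:=aw-\mu$, $y:=u$ and $z:=e^{-(\alpha-1)\mu_0t}v$. Together with Lemma \ref{mass} it gives $\io u(\cdot,t)\le c_1e^{-(1-1/\alpha)\mu_0t}$. As $h$ is bounded, $u(\cdot,t+1)\le c_2e^{D\Delta}u(\cdot,t)\le c_3\io u(\cdot,t)$.
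\end{proof}

\subsection{Geometric means of the nutrient. Proof of Theorem \ref{T3}}
The following argument uses nothing about the movement of $u$ except that it conserves mass.
\begin{proof}[Proof of Theorem \ref{T3}]
After a shift in time, $w(\cdot,0)>0$. In this proof bars denote averages over $(0,T)$, $T\ge1$. Put $\lambda:=\frac\mu{\alpha a}$.

Integrating the second and third equations in time gives
\[
\ov w=\lambda+\frac1{\alpha aT}\ln\frac{v(\cdot,T)}{v(\cdot,0)}\le\lambda+\frac{c_1}Tv(\cdot,T)\qquad\text{and}\qquad-\Delta\ov w\le c_2 .
\]
By Lemma \ref{mass}, for $\tau\in(0,1)$ we thus have $\ov w\le e^{\tau\Delta}\ov w+c_2\tau\le e^{\tau\Delta}\lambda+c_3\tau^{-n/2}T^{-1}+c_2\tau$. Consequently
\begin{equation}\label{wl}
\ov w\le\lambda+o(1)\qquad\text{uniformly in $\Omega$ as }T\to\infty .
\end{equation}
Let $G:=\exp\ov{\ln w}\le\ov w$. Averaging the equation for $\ln w$ and using Jensen's inequality, we find
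\[
\frac{c_4}T\ge D_w\Big(\Delta\ln G+\ov{|\nabla\ln w|^2}\Big)+f\,\ov{w^{-1}}-\kappa-a(\ov u+\ov v)\ge D_w\frac{\Delta G}G+\frac fG-\kappa-a(\ov u+\ov v).
\]
We multiply by $G$ and integrate. Since $b=a$, we also have the balance law $\frac d{dt}\io(u+\frac v\alpha+w)=\io(f-\kappa w)-\io\mu(u+\frac v\alpha)$. Hence
\[
\io aG(\ov u+\ov v)\ge\io(f-\kappa\ov w)-o(1)\ge\io\mu\Big(\ov u+\frac{\ov v}\alpha\Big)-o(1).
\]
By \eqref{wl} and Lemma \ref{mass}, the left-hand side is at most $\io\frac\mu\alpha(\ov u+\ov v)+o(1)$. Therefore $(1-\frac1\alpha)\io\mu\ov u\to0$.
\end{proof}

\section{From patch networks to habitats}\label{s3}
\subsection{Stable orbits}
A \emph{stable cycle} is a nonconstant periodic solution whose monodromy operator has $1$ as an algebraically simple eigenvalue, with the rest of the spectrum in a disc of radius less than $1$. A \emph{stable orbit} is a stable cycle or an equilibrium with exponentially stable linearization. Stable orbits attract nearby solutions exponentially \cite[Theorems 5.1.1 and 8.2.3]{He}. The persistence properties which we need are collected in the Appendix.

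A stable orbit with $u>0$ and $v=0$ will be called \emph{excluding}. The linearization at $v=0$ is triangular. Hence an orbit with $u>0$ and $v=0$ is excluding precisely when it is stable for the $(u,w)$-system and the linear equation for $v$ along it is exponentially stable. If $d=0$, the latter condition reads
\begin{equation}\label{d0}
\alpha a\ov w<\mu\quad\text{everywhere.}
\end{equation}

Taxis can be added at the very end of a construction.
\begin{lem}\label{taxis}
Suppose that for $\chi=0$ there is an excluding orbit in the habitat $(\Omega,a,b,\mu,\kappa,f)$. Then for each $\chi\in\R$ and all small $\lambda>0$, $u$ excludes $v$ in the habitat $(\Omega,a/\lambda,b/\lambda,\mu,\kappa,\lambda f)$.
\end{lem}
\begin{proof}
Dividing $(u,v,w)$ by $\lambda$ leads back to the original habitat, with sensitivity $\lambda\chi$. Fix $p>n$. We use the standard estimate $\|e^{t\Delta}\nabla\cdot\Phi\|_{L^\infty}\le Ct^{-\frac12-\frac n{2p}}\|\Phi\|_{L^p}$, $t\le1$, in the mild formulation. It shows that the solution operators on $X:=C^0(\bom)\times C^0(\bom)\times W^{1,p}(\Omega)$ depend smoothly on the data and on $\lambda\chi$. For $\lambda\chi=0$ the linearized solution operators map $C^0(\bom)^3$ into $X$, so the orbit is also stable in $X$. By the last assertion of Proposition \ref{pers} it persists for small $\lambda\chi$. Its third component is positive by the maximum principle.
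\end{proof}

\subsection{Chambers and thin channels}
A \emph{network} is a finite connected planar graph with volumes $m_i>0$ on the vertices and conductances $c_{ij}=c_{ji}>0$ on the edges. We put $(L\xi)_i:=m_i^{-1}\sum_jc_{ij}(\xi_j-\xi_i)$ and consider
\begin{equation}\label{net}
\begin{aligned}
u_i'&=D(Lu)_i+(a_iw_i-\mu_i)u_i,\qquad v_i'=d(Lv)_i+(\alpha a_iw_i-\mu_i)v_i,\\
w_i'&=D_w(Lw)_i+f_i-\kappa_iw_i-b_i(u_i+v_i)w_i
\end{aligned}
\end{equation}
with nonnegative coefficients. The reduction of parabolic problems on domains with thin channels to such ODEs is due to Hale and Vegas \cite{HV} and Morita and Jimbo \cite{MJ}. We prove the version needed here.
\begin{lem}\label{dom}
Let $n\ge2$ and $\chi=0$. If \eqref{net} has an excluding orbit, then so does \eqref{0} in some habitat in $\R^n$. If $a_i=b_i$ for all $i$, this habitat can be chosen to have constant yield.
\end{lem}
\begin{proof}
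\emph{Step 1: The domain.} Let $k$ be the number of vertices. Choose smooth bounded domains $\Omega_i$ with disjoint closures and $|\Omega_i|=m_i$. Represent the edges by disjoint smooth arcs of lengths $l_{ij}$ outside these chambers, which are straight near their ends and meet flat parts of the $\partial\Omega_i$ orthogonally. We obtain $\Omega^\eps\supset\bigcup\Omega_i$ by thickening each arc to a round tube with cross-sectional measure $\eps^{n-1}c_{ij}l_{ij}$ and rounding the junctions self-similarly on the scale $\eps$. Let $P\phi\in\R^k$ be the vector of the means of $\phi$ over the chambers, and let $Q(\xi):=\sum_{\{i,j\}}c_{ij}(\xi_i-\xi_j)^2$.

For $\xi\in\R^k$, let $\hat\xi$ equal $\xi_i$ on $\Omega_i$ and its junctions, and be linear in arc length along the tubes. Then
\begin{equation}\label{up}
\eps^{1-n}\|\nabla\hat\xi\|_{L^2}^2\to Q(\xi)\qquad\text{as }\eps\to0 .
\end{equation}
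Next, apply Poincar\'e's inequality on dyadic half-balls around a junction. It shows that the mean of $\phi\in W^{1,2}(\Omega^\eps)$ over an end section of a tube differs from its mean over the adjacent chamber by at most $C\eps^{1-n/2}|\ln\eps|\,\|\nabla\phi\|_{L^2}$. Integrating along the tubes, we infer that
\begin{equation}\label{gap}
\|\phi\|_{L^2}\le C\|\nabla\phi\|_{L^2}\qquad\text{if }P\phi=0 .
\end{equation}
By the Cauchy--Schwarz inequality we likewise infer that
\begin{equation}\label{low}
\eps^{1-n}\|\nabla\phi\|_{L^2}^2\ge Q(P\phi)-o(1)\qquad\text{whenever the left-hand side stays bounded.}
\end{equation}

\emph{Step 2: The semigroup.} By \eqref{up} and \eqref{gap}, the first $k$ Neumann eigenvalues of $\Omega^\eps$ are $O(\eps^{n-1})$, and all others exceed some $c_1>0$. Let $\Pi$ be the spectral projection belonging to the first $k$. Then $\|\Pi\hat\xi-\hat\xi\|_{L^2}\to0$, and by self-adjointness $P\Pi-P\to0$ on $L^2$. So the restriction of $P$ to the range of $\Pi$ has an inverse $E$, and $\|E\xi-\hat\xi\|_{L^2}\to0$. Since $\Pi$ does not increase the Dirichlet integral, \eqref{up} and \eqref{low} give $\eps^{1-n}\|\nabla E\xi\|_{L^2}^2\to Q(\xi)$. Hence $L_\eps:=\eps^{1-n}P\Delta E\to L$.

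The domains $\eps^{-1}\Omega^\eps$ satisfy a uniform cone condition, so Nash's inequality yields $\|e^{\Delta}\|_{L^2\to L^\infty}\le C\eps^{-n/2}$. Therefore
\begin{equation}\label{sg}
\big\|e^{t\Delta}-Ee^{\eps^{n-1}tL_\eps}P\Pi\big\|_{L^\infty\to L^\infty}\le C\eps^{-n/2}e^{-c_1t}\qquad\text{for }t\ge1 .
\end{equation}
We apply this to $\hat\xi$ at time $t=\eps^{-1/2}$. The maximum principle then shows that $E:\R^k\to L^\infty$ is uniformly bounded and that $E\xi\ge\min_i\xi_i-o(1)$. Using \eqref{sg} once more, we get
\[
\big\|e^{t\eps^{1-n}\Delta}-Ee^{tL}P\big\|_{L^\infty\to L^\infty}\to0\qquad\text{locally uniformly in }t>0 .
\]
Moreover, $\Delta E\xi=\eps^{n-1}EL_\eps\xi$ tends to $0$ uniformly, so that $E\xi\to\xi_i$ locally uniformly in $\Omega_i$.

\emph{Step 3: The coefficients.} Fix $0\le\zeta_i\in C_0^\infty(\Omega_i)$ with mean $1$ over $\Omega_i$. Put $a:=\sum a_i\zeta_i$, and define $b,\mu,\kappa,f$ in the same way. By Step 2, Proposition \ref{pers} applies to \eqref{0} with $\Delta$ replaced by $\eps^{1-n}\Delta$, the limit being \eqref{net}. If $d>0$, it provides an excluding orbit for some fixed small $\eps$. If $d=0$, we apply it to $(u,w)$ only, and find that $\alpha a_i\ov w<\mu_i$ on the support of $\zeta_i$.

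Now add $\eta^2$ to $a$ and $b$, and add $\eta$ to $\mu,\kappa$ and $f$. For small $\eta>0$ the orbit persists, and \eqref{d0} holds if $d=0$. Finally, the factor $\eps^{1-n}$ is removed by rescaling time.
\end{proof}

\subsection{Nutrient gates}
A population which consumes nutrient on its way to some vertex controls the growth at that vertex. This allows us to eliminate $w$. Assign to each vertex $i$ a controlling vertex $s(i)$ and numbers $g_i\ge0$, $\mu_i>0$, $k_i\in\N$, and consider
\begin{equation}\label{ctl}
u_i'=D(Lu)_i+(G_i-\mu_i)u_i,\quad v_i'=d(Lv)_i+(\alpha G_i-\mu_i)v_i,\quad G_i:=\frac{g_i}{(1+u_{s(i)}+v_{s(i)})^{k_i}} .
\end{equation}
\begin{lem}\label{gate}
Suppose that the network stays planar when an arc from $s(i)$ to $i$ is added for each $i$ with $g_i>0$. If \eqref{ctl} has an excluding orbit, then for each $D_w>0$ so does some system of the form \eqref{net}.
\end{lem}
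\begin{proof}
At the given vertices we keep $\mu_i$ and put $a_i:=g_i$, $b_i:=f_i:=0$ and $\kappa_i:=D_w/(m_i\eps)$.

For each $i$ with $g_i>0$ we write $k=k_i$ and add a buffer $q$ and gates $p_1,\dots,p_k$. These vertices have volume $\eps^2$ and carry $a=0$ and $\mu=1$. The buffer is joined to $s(i)$ and to every gate by edges of conductance $\eps$. The edges of the path $i,p_1,\dots,p_k$ have conductance $\eps^2$. All this can be drawn near the arc from $s(i)$ to $i$, so the new graph is planar. At the gates we let $b:=D_w/\eps$ and $\kappa:=0$. The supply is $f:=D_w\eps^{-k-3}$ at $p_k$ and zero at the other gates. At $q$ we let $b=f=0$.

The loss rate at $q$ is chosen last, and very large. By Proposition \ref{ode} i), it then suffices to find an excluding orbit of the system in which $w_q$ is replaced by $0$. Write $w_{p_l}=\eps^{-l-2}W_l$ and $W_{k+1}:=1$. The equations become
\begin{align*}
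\eps u_q'&=D(u_{s(i)}-u_q)+D\textstyle\sum_l(u_{p_l}-u_q)+O(\eps),&\eps u_{p_l}'&=D(u_q-u_{p_l})+O(\eps),\\
\eps W_l'&=D_w\big(W_{l+1}-(1+u_{p_l}+v_{p_l})W_l\big)+O(\eps),&\eps w_i'&=D_wm_i^{-1}(W_1-w_i)+O(\eps),
\end{align*}
with analogous equations for $v$, and with $W_1$ replaced by $0$ if $g_i=0$. The equations for $u_i$ and $v_i$ at the given vertices change by $O(\eps)$. All error terms are polynomials in $\eps$ and the unknowns.

If $d>0$, the fast system has the equilibrium
\[
u_q=u_{p_l}=u_{s(i)},\qquad v_q=v_{p_l}=v_{s(i)},\qquad W_l=(1+u_{s(i)}+v_{s(i)})^{l-k-1},\qquad w_i=W_1 .
\]
Its Jacobian is block triangular with stable diagonal blocks, and the reduced system is \eqref{ctl}. So Proposition \ref{ode} i) gives the claim. If $d=0$, we apply the same argument to $(u,w)$. Then \eqref{d0} persists at the given vertices and is trivial at the new ones.
\end{proof}

\section{A self-generated travelling nutrient pulse}\label{s4}
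\subsection{Outrunning the slower species}
A population with diffusion rate $D$ loses $\omega^2/(4D)$ in growth rate by following a favourable zone which moves at speed $\omega$; this is well known from the theory of moving habitats \cite{BDNZ}. If $\alpha d<D$, a narrow pulse can therefore be worth following for $u$ but not for $v$. We fix $\omega:=\sqrt3$. By the \emph{exponent} of a linear periodic system we mean its largest exponential growth rate.
\begin{lem}\label{ring}
Let $\alpha d<D$. There are $N\ge5$, $K>0$, $g_\star>0$ and a ring of $N$ vertices of unit volume with the following property. For
\[
G_i^0(t):=g_\star e^{K\cos(\omega t-2\pi i/N)},\qquad i=1,\dots,N,
\]
the exponents $\Lambda_u$ of $z_i'=D(Lz)_i+G_i^0z_i$ and $\Lambda_v$ of $z_i'=d(Lz)_i+\alpha G_i^0z_i$ satisfy
\begin{equation}\label{exps}
\Lambda_u>\max\{0,\Lambda_v\}.
\end{equation}
\end{lem}
\begin{proof}
Choose $g_0$ such that $c_1:=g_0-\frac{\omega^2}{4D}>0$ and $4d\alpha g_0<\omega^2$. Then there is $p>0$ with $dp^2-\omega p+\alpha g_0\le0$. Take $\iota>0$ with $d\iota^2+\omega\iota\le c_1/4$, and a smooth $2\pi$-periodic function $\phi$ with $-\iota\le\phi'\le p$ and $\phi'=p$ near $0$. Put $g(s):=g_0e^{K(\cos s-1)}$, with $K$ so large that $\alpha g\le c_1/4$ wherever $\phi'\ne p$. Then
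\[
d\phi'^2-\omega\phi'+\alpha g\le\frac{c_1}2 .
\]
For small $\tau>0$, the function $Y_v:=e^{\phi/\tau}$ thus satisfies
\begin{equation}\label{sup}
d\tau Y_v''-\omega Y_v'+\frac{\alpha g}\tau Y_v\le\frac{2c_1}{3\tau}Y_v .
\end{equation}

Let $\lambda$ be the principal $2\pi$-periodic eigenvalue of $D\tau\partial_s^2-\omega\partial_s+g/\tau$, with eigenfunction $Y_u>0$. Comparison with $e^{\omega s/(2D\tau)}\cos\frac{\pi s}{2l}$ on $(-l,l)$ gives
\[
\tau\lambda\ge g(l)-\frac{\omega^2}{4D}-\frac{D\tau^2\pi^2}{4l^2}\ge\frac{3c_1}4
\]
if first $l$ and then $\tau$ are fixed small enough.

Give the edges of the ring the conductance $\tau N^2/(4\pi^2)$, and let $g_\star:=g_0e^{-K}/\tau$. On smooth functions evaluated at the points $\omega t-2\pi i/N$, the operator $L$ acts as $\tau\partial_s^2$ up to $O(N^{-2})$. Using $Y_u$ and $Y_v$ in the comparison principle, we obtain $\Lambda_u\ge\lambda-O(N^{-2})$ and, by \eqref{sup}, $\Lambda_v\le\frac{2c_1}{3\tau}+O(N^{-2})$. This gives \eqref{exps} for large $N$.
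\end{proof}

\subsection{A pacemaker}
The rates $G_i^0$ will be produced by three vertices which inhibit one another cyclically, as in the repressilator \cite{EL}, followed by a delay line. We denote each vertex by the same letter as the value of $u$ on it, and write $\Gamma_k(x):=(\frac2{1+x})^k$.

Three vertices $x_j$, $j\in\mathbb Z/3\mathbb Z$, of unit volume are joined to a reservoir $r$ by edges of conductance $\frac1{2D}$. At $x_j$ the growth rate is $\frac{2B}k\Gamma_k(x_{j-1})$ and the mortality is $\frac12+\frac{2B}k$. To $y_0:=x_3$ we attach a path $y_1,\dots,y_N$. The vertex $y_i$ has volume $\eta^i$, no growth and mortality $\eta$. It is joined to $y_{i-1}$ with conductance $\nu\eta^i/D$, where $\nu:=\omega\cot\frac{2\pi}N$. For $v=0$ and a prescribed value of $r$, and with $y_{N+1}:=y_N$, this gives
\begin{equation}\label{clock}
\begin{aligned}
x_j'&=\frac r2-x_j+\frac{2B}k\big(\Gamma_k(x_{j-1})-1\big)x_j+\delta_{j3}\,\eta\nu(y_1-x_3),\\
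y_i'&=\nu(y_{i-1}-y_i)+\eta\nu(y_{i+1}-y_i)-\eta y_i .
\end{aligned}
\end{equation}
\begin{lem}\label{pace}
One can choose $B,\eta>0$ and $k,k_1,\dots,k_N\in\N$ such that \eqref{clock} with $r=2$ has a positive stable cycle with the following properties. Along it, $\alpha\frac{2B}k\Gamma_k(x_j)<\frac12$ for all $j$. Its period is as close to $2\pi/\omega$ as desired, and $g_\star\Gamma_{k_i}(y_i)$ is as close to $G_i^0$ as desired, uniformly on $[0,4\pi/\omega]$.
\end{lem}
\begin{proof}
Put $x_j=1+2\xi_j/k$ and $y_i=1+2\upsilon_i/k$. For large $k$ and small $k\eta$, the system \eqref{clock} is a small $C^1$ perturbation, on bounded sets, of
\begin{equation}\label{rep}
\xi_j'=-\xi_j+B(e^{-\xi_{j-1}}-1),\qquad\upsilon_i'=\nu(\upsilon_{i-1}-\upsilon_i),\qquad\upsilon_0=\xi_3 .
\end{equation}
Writing $\xi_j=\zeta+2\,\mathrm{Re}\,(ze^{2\pi\mathrm ij/3})$, we find
\[
\zeta'=-(1+B)\zeta+B|z|^2+\dots,\qquad z'=-z+Be^{\mathrm i\pi/3}\Big(z-\zeta z-\frac12(z^*)^2+\frac12|z|^2z\Big)+\dots,
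\]
where $z^*$ is the complex conjugate, and the dots are of higher order when $\zeta=O(|z|^2)$.

At $B=2$ two eigenvalues cross the imaginary axis at $\pm\mathrm i\omega$, and all others are negative. On the centre manifold we have $\zeta=\frac23|z|^2+O(|z|^3)$. The term $(z^*)^2$ contributes only to the imaginary part of the cubic normal form coefficient. The real part of that coefficient is therefore $\mathrm{Re}\,(1+\mathrm i\sqrt3)(\frac12-\frac23)=-\frac16$, and the Hopf bifurcation is supercritical.

For $B$ slightly larger than $2$, we thus obtain a stable cycle of \eqref{rep}. After a time shift it satisfies $\xi_3=-\iota(\cos\omega t+o(1))$, where $\iota\searrow0$ as $B\searrow2$. Since $\frac\nu{\nu+\mathrm i\omega}=e^{-2\pi\mathrm i/N}\cos\frac{2\pi}N$, it follows that
\[
\upsilon_i=-\iota_i\Big(\cos\Big(\omega t-\frac{2\pi i}N\Big)+o(1)\Big),\qquad\iota_i:=\iota\Big(\cos\frac{2\pi}N\Big)^i .
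\]
We fix $B$ close to $2$, then $k$ large and $\eta$ small, and let $k_i:=\lceil Kk/\iota_i\rceil$. Then $\Gamma_{k_i}(y_i)=(1+\upsilon_i/k)^{-k_i}$ is close to $e^{-K\upsilon_i/\iota_i}$, while $\Gamma_k(x_j)$ stays bounded as $k\to\infty$.
\end{proof}

\subsection{Closing the loop. Proof of Theorem \ref{T1} i)}
The pacemaker consumes individuals and the ring produces them. We balance the two in a large reservoir.
\begin{lem}\label{loop}
If $\alpha d<D$, then some system \eqref{ctl} satisfies the hypotheses of Lemma \ref{gate}.
\end{lem}
\begin{proof}
Let $z_1,\dots,z_N$ be the ring from Lemma \ref{ring}. Give $z_i$ the growth rate $g_\star\Gamma_{k_i}(y_i)$ and a mortality $\mu_\star$. Join $z_1$ to $r$ by an edge of small conductance $c_0>0$. The reservoir has volume $m$, growth rate $\frac1m(\frac3{1+r})^{k_0}$ and mortality $\mu_r/m$. In all growth rates, $u$ is replaced by $u+v$ when $v$ is present, as in \eqref{ctl}.

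To see planarity, draw the path $y_1,\dots,y_N$ inside the ring, with radial arcs from $y_i$ to $z_i$. The central face contains $y_1$ and $z_1$ on its boundary. In this face draw the complete graph on $r,x_1,x_2,x_3$, with $r$ and $x_3$ on its outside, and connect these two vertices to $z_1$ and $y_1$, respectively.

We first freeze the reservoir values $(r,\tilde r)$ of $(u,v)$ at $(2,0)$. Let $\Lambda_u$ and $\Lambda_v$ now be the exponents of the ring along the cycle from Lemma \ref{pace}, computed without mortality but with the loss through the new edge. By continuity we can arrange that \eqref{exps} still holds.

Let $\mu_\star>\Lambda_u$. The equation for $u$ on the ring is then an exponentially stable linear system with the source $2Dc_0$ at $z_1$. The linear equation for $v$ is exponentially stable as well: on the ring because $\Lambda_v<\mu_\star$, and on the pacemaker because there $\alpha G_i<\mu_i$. So the frozen system has a stable cycle with $u>0$ and $v=0$, and this cycle continues smoothly to nearby $(r,\tilde r)$.

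For $\tilde r=0$, the mean flux of $u$ into the reservoir is
\[
\Phi(r):=\frac12\sum_j(\ov x_j-r)+Dc_0(\ov z_1-r).
\]
For $r=2$, the mean flux of $v$ has the form $\Psi\tilde r+O(\tilde r^2)$. Now let $\mu_\star\searrow\Lambda_u$. The variation of constants formula and the Perron--Frobenius theorem give $\ov z_1\ge c_1/(\mu_\star-\Lambda_u)$ with $c_1>0$, so that $\Phi(2)\to\infty$. On the other hand, $\Psi$ stays bounded because $\Lambda_v<\Lambda_u$. We may therefore fix $\mu_\star$ such that
\[
\mu_r:=1+\tfrac12\Phi(2)>\alpha+|\Psi| .
\]

Up to the factor $1/m$, the averaged equation for $r$ on $\{\tilde r=0\}$ is
\[
r'=\Phi(r)+\Big(\Big(\frac3{1+r}\Big)^{k_0}-\mu_r\Big)r .
\]
Thus $(2,0)$ is an equilibrium of the averaged system for $(r,\tilde r)$. Its Jacobian is triangular, with diagonal entries $\Phi'(2)+1-\mu_r-\frac23k_0$ and $\Psi+\alpha-\mu_r$. Both are negative if $k_0$ is large. Proposition \ref{ode} ii) yields an excluding cycle for large $m$.
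\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} i)]
By Lemmata \ref{gate}, \ref{dom} and \ref{taxis}, it suffices to find a system \eqref{ctl} which satisfies the hypotheses of Lemma \ref{gate}. If $\alpha d<D$, this is done in Lemma \ref{loop}.

Otherwise $\alpha D<d$. We then take two vertices of unit volume joined with unit conductance, and put
\[
G_1:=\frac{2g}{1+u_1+v_1},\qquad G_2:=0,\qquad g:=\mu_1+\frac{D\mu_2}{D+\mu_2}.
\]
Then $u=(1,\frac D{D+\mu_2})$ is an equilibrium of the equation for $u$, with negative definite Jacobian. The equation for $v$ is exponentially stable there if $\alpha g<\mu_1+\frac{d\mu_2}{d+\mu_2}$. This holds for small $\mu_1$ and large $\mu_2$.
\end{proof}

\section{Habitats with constant yield}\label{s5}
\subsection{A limit system with well-mixed nutrient}
Throughout this section $0<d<D$. Let $\A$ be the Neumann Laplacian on $\Omega$ or the operator $L$ of a network, and let $\langle\cdot\rangle$ be the spatial mean. For constants $g,\kappa>0$ and a function $h$ of arbitrary sign, consider
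\begin{equation}\label{sh}
U_t=D\A U+(aZ+h)U,\qquad V_t=d\A V+(aZ+h)V,\qquad Z'=g-\kappa Z-\langle b(U+V)\rangle,
\end{equation}
where $Z=Z(t)$ is real-valued.
\begin{lem}\label{unsh}
Let $b=a>0$, and suppose that \eqref{sh} has an excluding cycle. Put $\mu:=\Lambda a-h$ and $f:=\kappa\Lambda+g$. If first $\Lambda$ and then $D_w$ are large enough, then \eqref{0}, respectively \eqref{net}, has an excluding cycle for $\alpha=1$ and $\chi=0$.
\end{lem}
\begin{proof}
The substitution $(u,v,w)=(U/\Lambda,V/\Lambda,\Lambda+z)$ gives the first two equations of \eqref{sh} with $z$ in place of $Z$, together with
\[
z_t=D_w\A z+g-\kappa z-a\Big(1+\frac z\Lambda\Big)(U+V).
\]
For $t>0$ we have $e^{tD_w\A}\to\langle\cdot\rangle$ in operator norm as $D_w\to\infty$. So Proposition \ref{pers} applies, with $P_\eps$ acting on $z$ as the mean. For large $\Lambda$ the function $\mu$ is positive.
\end{proof}

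\subsection{Weak heterogeneity and large oscillations}
For constant $a,b$ and $h=\kappa=0$, the spatially homogeneous solutions of \eqref{sh} are those of the Toda oscillator. A weak heterogeneity selects one of its closed orbits. Let $\psi$ satisfy $-\A\psi=\nu_1\psi$ with $\nu_1>0$ and $\langle\psi^2\rangle=1$.
\begin{lem}\label{toda}
Let $q:=D/d$, and suppose that either $b_1=1$ and $q<5$, or $b_1=-1$. There are $s>0$, $\theta\ge0$ and $\kappa_0>0$ such that \eqref{sh} with
\[
a=s(1+\eps\psi),\quad b=s(1+\eps b_1\psi),\quad h=s\eps\theta\psi,\quad g=s,\quad\kappa=s\eps^2\kappa_0
\]
has an excluding cycle for all small $\eps>0$. If $b_1=1$, then in addition the $(V,Z)$-system has a stable cycle with $V>0$, along which the equation for $U$ has positive exponent.
\end{lem}
\begin{proof}
We rescale time by $s$, so that $\A$ becomes $\A/s$. The number $\sigma:=D\nu_1/s$ is at our disposal.

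\emph{Step 1: A criterion for a stable cycle.} Let $V=0$. Write $U=e^Y(1+\eps p)$ with $\langle p\rangle=0$, and put $\varpi:=\langle p\psi\rangle$. Then
\begin{gather*}
Y'=Z+\eps^2(Z+\theta)\varpi,\qquad Z'=1-e^Y-\eps^2(\kappa_0Z+b_1e^Y\varpi),\\
p_t=\tfrac Ds\A p+(Z+\theta)\psi+\eps(Z+\theta)\big(\psi p-\varpi(1+\eps p)\big).
\end{gather*}
The energy $H:=e^Y-Y+Z^2/2$ satisfies
\begin{equation}\label{H}
H'=\eps^2\Big\{\theta(e^Y-1)\varpi-Z\varpi+(1-b_1)e^YZ\varpi-\kappa_0Z^2\Big\}.
\end{equation}
For $\eps=0$, each level $H>1$ is a periodic orbit of $(Y,Z)$, of period $T(H)$, and $\ov Z=\ov{Z^3}=0$ on it. For $\tau>0$ let $\pi_\tau$ be the periodic solution of $\pi_\tau'=-\tau\pi_\tau+Z$. Then $\ov{\pi_\tau}=0$ and $\ov{Z\pi_\tau}=\tau\ov{\pi_\tau^2}$. Along the orbit, $p$ converges exponentially to $(\theta/\sigma+\pi_\sigma)\psi$.

Let $\mathcal M(H)$ be the mean of the braces in \eqref{H} for $\varpi=\theta/\sigma+\pi_\sigma$. Using $e^Y=1-Z'$ and integrating by parts, we obtain
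\begin{equation}\label{M}
\mathcal M=(\theta-\kappa_0)\ov{Z^2}-(1+\sigma\theta)\sigma\ov{\pi_\sigma^2}+(1-b_1)\sigma\Big(\ov{\pi_\sigma^2}-\frac12\ov{Z^2\pi_\sigma}\Big).
\end{equation}
The return map of the section $\{Z=0,\ Y>0\}$ is smooth and has the form
\[
(H,p)\mapsto\Big(H+\eps^2I(H,p,\eps),\ e^{T(H)D\A/s}p+p_1(H)+O(\eps)\Big).
\]
For $\eps=0$ its fixed points form a curve parametrized by $H$, on which $I=T\mathcal M$. If $\mathcal M(H)=0>\mathcal M'(H)$, the implicit function theorem gives a nearby fixed point for small $\eps$. One of its multipliers is $1+\eps^2T\mathcal M'(H)+o(\eps^2)$, and the others stay in a disc of radius less than $1$. So we obtain a stable cycle.

\emph{Step 2: The exponent of $V$.} Along this cycle, the positive Floquet solution of the equation for $V$ satisfies $V/\langle V\rangle=1+\eps(\theta/\tau+\pi_\tau)\psi+o(\eps)$ with $\tau=\sigma/q$. Averaging $(\ln\langle V\rangle)'$ shows that its exponent is
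\[
\ov Z+\eps^2\ell(\sigma/q)+o(\eps^2),\qquad\text{where}\quad\ell(\tau):=\frac{\theta^2}\tau+\tau\ov{\pi_\tau^2},
\]
and where $\ov Z$ is taken on the perturbed cycle. The same formula with $\ell(\sigma)$ holds for $U$, whose exponent is zero. Hence $V$ decays if $\ell(\sigma)>\ell(\sigma/q)$.

Put $\theta=\sigma\theta_1$ and $\kappa_0=\sigma\kappa_1$, and let $\sigma\to0$. Then $\pi_\sigma\to Y-\ov Y$, locally in $C^1$ with respect to $H$. With $W:=\ov{(Y-\ov Y)^2}$ and $C:=\ov{Z^2(Y-\ov Y)}$, we get
\begin{align}
\mathcal M/\sigma&\to(\theta_1-\kappa_1)\ov{Z^2}-W+(1-b_1)(W-C/2)\qquad\text{locally in }C^1,\label{M0}\\
\big(\ell(\sigma)-\ell(\sigma/q)\big)/\sigma&\to(q-1)\big(W/q-\theta_1^2\big).\label{l0}
\end{align}
It thus suffices to find $\theta_1\ge0$, $\kappa_1>0$ and a zero of the limit in \eqref{M0} at which this limit has negative derivative and $W>q\theta_1^2$.

\emph{Step 3: Small and large energies.} As $H\to1$ the oscillation becomes harmonic, so that $W/\ov{Z^2}\to1$ and $C/\ov{Z^2}\to0$.

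Now let $A:=\sqrt{2H}\to\infty$. We always have $|Z|\le A$ and $|Y|\le H$. The time spent per period in $\{Y\ge-\sqrt A\}$ tends to zero, because $|Y'|\ge c_1A$ for $-\sqrt A\le Y\le\ln H-1$, and $|Z'|\ge c_1A^2$ for $Y\ge\ln H-1$. During the rest of the period, $Z'=1+o(1)$ and $Y=Z^2/2-H+o(1)$. So $Z/A$ is asymptotically uniformly distributed on $[-1,1]$, and
\begin{equation}\label{as}
\ov{Z^2}\sim\frac{A^2}3,\qquad W\sim\frac{A^4}4\Big(\frac15-\frac19\Big)=\frac{A^4}{45},\qquad C\sim2W .
\end{equation}

\emph{Step 4: Choice of the parameters.} Let $b_1=-1$ and $\theta_1:=0$. The limit in \eqref{M0} is $\ov{Z^2}(R_1-\kappa_1)$, where $R_1:=(W-C)/\ov{Z^2}$. By Step 3, $R_1$ passes from $1$ to $-\infty$. So there is $H$ with $R_1(H)>0>R_1'(H)$, and we take $\kappa_1:=R_1(H)$.

Let $b_1=1$. The limit in \eqref{M0} is $\ov{Z^2}(\theta_1-\kappa_1-R)$, where $R:=W/\ov{Z^2}$. By \eqref{as}, $R\to\infty$ and $W/R^2\to5$ as $H\to\infty$. Sard's theorem provides arbitrarily large $R_0$ such that $R_0$ and $qR_0$ are regular values of $R$. Let $H_1$ and $H_2$ be the first points at which $R$ attains these two values, so that $R'>0$ at both. Put $\kappa_1:=1$ and $\theta_1:=R_0+1$. Since $1<q<5$, for large $R_0$ we have $W>q\theta_1^2$ at $H_1$ and at $H_2$.

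The point $H_1$ gives the excluding cycle. For the $(V,Z)$-system, $\sigma$ in \eqref{M} is replaced by $\sigma/q$, and the limit in \eqref{M0} becomes $\ov{Z^2}(R_0-R/q)$. Hence $H_2$ gives a stable cycle of this system. Along it the exponent of $U$ is $\eps^2(\ell(\sigma)-\ell(\sigma/q))+o(\eps^2)$, which is positive by \eqref{l0}.
\end{proof}

\subsection{Restoring constant yield. Proof of Theorem \ref{T2}}
For $q\ge5$ the preceding lemma needs $b\ne a$. On a network, the missing uptake can be supplied by a sink population which depends on immigration.
\begin{lem}\label{amp}
There is a network on which \eqref{sh} has an excluding cycle with $b=a>0$.
\end{lem}
\begin{proof}
Apply Lemma \ref{toda} with $b_1=-1$ to two vertices of unit volume. By rescaling $(U,V)$ we may write the uptake term as $\sum_im_ib_i(U_i+V_i)$, with $e_i:=b_i-a_i>0$ at both vertices. We lower $b_i$ to $a_i$, and attach to each of the two vertices a path which takes over the uptake $e_iU_i$.

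Let $F(x):=3-2x-1/x$ and $y:=2^{-1/2}$. Since $F(\frac12)=0<F(y)$, we can fix $x\in(\frac12,y)$ with $DF(x)<dF(y)$. For large $K\in\N$ put $\tau:=(2x)^{-K/2}$. Label the given vertex by $0$ and the new ones by $1,\dots,K$. The new vertices have volume $\delta$, and the conductance between $l-1$ and $l$ is $\tau2^l$. We put $b_l:=a_l$ and
\[
a_l:=0,\quad\delta h_l:=\tau2^lDF(x)\quad(1\le l<K),\qquad\delta a_K:=e_ix^{-K},\quad\delta h_K:=-\tau2^KD\Big(\frac1x-1\Big).
\]
Note that $\delta a_K=e_i\tau\cdot\tau2^K$.

Let $Z$ range in a bounded interval, and let $\hat d\in\{d,D\}$. The operator $\delta(\hat dL+aZ+h)$ maps $(y^l)$ to a vector with components
\[
\tau(2y)^l\big(DF(x)-\hat dF(y)\big)\quad(1\le l<K),\qquad\tau(2y)^K\Big(\hat d\Big(\frac1y-1\Big)-D\Big(\frac1x-1\Big)+e_i\tau Z\Big).
\]
For large $K$ these are at most $-c_1\tau(2y)^l$, with $c_1>0$ independent of $K$. Thus $(y^l)$ is a strict supersolution, and for prescribed values at vertex $0$ both linear systems on the path are exponentially stable. By Proposition \ref{ode} i), applied with $\delta\to0$ after $K$ has been fixed, we may replace $U$ and $V$ on the path by their equilibrium values.

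The supersolution gives $0\le V_1\le yV_0$ if $V_0\ge0$. So for $V$ the path only causes an additional loss.

For $U$ and $Z=0$, the equilibrium is $U_l=x^lU_0$. Let $(\mathcal G_l)$ be the response to a unit source at $K$, with $\mathcal G_0=0$ and $Z=0$. The supersolution gives $0\le\mathcal G_l\le y^l/(c_1\tau(2y)^K)$. For general $Z$ we have
\[
U_l=x^lU_0+\mathcal G_l\,e_iZ\,x^{-K}U_K,\qquad\text{hence}\qquad x^{-K}U_K=\frac{U_0}{1-e_iZx^{-K}\mathcal G_K}.
\]
As $K\to\infty$, we have $x^{-K}\mathcal G_K\le\tau/c_1\to0$ and $\tau\mathcal G_1\to0$. Therefore the uptake $\delta a_KU_K$ tends to $e_iU_0$, and the flux $2\tau D(U_1-U_0)$ tends to $0$, both in $C^1$ on bounded sets of $(U_0,Z)$. So the excluding cycle persists for large $K$. A last regular perturbation makes all $a_l=b_l$ positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For i), Lemmata \ref{amp}, \ref{unsh} and \ref{dom} give an excluding cycle for $\alpha=1$ and $\chi=0$. It persists for $\alpha$ close to $1$, and Lemma \ref{taxis} adds taxis without affecting the constancy of the yield.

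For ii), we use Lemma \ref{toda} on $\Omega$, with $b_1=1$ and small $\eps$, followed by Lemmata \ref{unsh} and \ref{taxis}. The resulting $f$ and $\kappa$ are constant, and $a$ and $\mu$ are constant up to a factor $1+O(\eps)$. The stable cycle of the $(V,Z)$-system persists under the same perturbations. The exponent of $u$ along it depends continuously on the coefficients and on the period, so it stays positive.
\end{proof}

\section{Appendix}
\subsection{Persistence of stable orbits in varying spaces}
The following statement includes regular perturbations, for which $X_\eps=X_0$ and $E_\eps=P_\eps=I$.
\begin{prop}\label{pers}
For $\eps\ge0$ let $A_\eps$ generate an analytic contraction semigroup on a Banach space $X_\eps$. Let $F_\eps:X_\eps\to X_\eps$ be polynomials of degree at most two with uniformly bounded coefficients. Let $E_\eps:X_0\to X_\eps$ and $P_\eps:X_\eps\to X_0$ be uniformly bounded linear maps with $P_\eps E_\eps=I$. Suppose that, as $\eps\to0$,
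\[
\delta_\eps(t):=\|e^{tA_\eps}-E_\eps e^{tA_0}P_\eps\|\to0\qquad\text{locally uniformly in }t>0,
\]
and that $P_\eps F_\eps\circ E_\eps\to F_0$ in $C^1$ on bounded sets.

If $x_0$ is a stable orbit of $x'=A_0x+F_0(x)$, then for small $\eps$ the equation $x'=A_\eps x+F_\eps(x)$ has a stable orbit $x_\eps$. Moreover, $x_\eps-E_\eps x_0\to0$ uniformly on bounded time intervals, and in the case of cycles the periods converge. The same conclusion holds for any family of smooth semiflows which satisfies \eqref{conv} below.
\end{prop}
\begin{proof}
Let $S_\eps$ be the solution operators. The functions $\delta_\eps$ are uniformly bounded and tend to $0$ in $L^1_{loc}([0,\infty))$. The variation of constants formula and Gronwall's lemma therefore give
\begin{equation}\label{conv}
S_\eps(t)-E_\eps S_0(t)P_\eps\to0\quad\text{in $C^1$ near $E_\eps x_0(0)$, locally uniformly in }t>0 .
\end{equation}
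Suppose that $x_0$ is a cycle with period $T$ and monodromy operator $M$. Choose a functional $l$ with $lM=l$ and $l(x_0'(0))=1$. For $t$ near $T$ we solve
\[
S_\eps(t)x-x=c\,E_\eps x_0'(0),\qquad l(P_\eps x-x_0(0))=0
\]
for $(x,c)\in X_\eps\times\R$. The map $(\xi,c)\mapsto\big((E_\eps MP_\eps-I)\xi-cE_\eps x_0'(0),\,l(P_\eps\xi)\big)$ has a uniformly bounded inverse. By \eqref{conv} and the contraction principle, there is thus a locally unique solution $(x,c_\eps(t))$. It is continuous in $t$, and $c_\eps\to c_0$ uniformly. Since $c_0(T)=0$ and $c_0'(T)=1$, the function $c_\eps$ has a zero $T_\eps\to T$. This gives a nonconstant periodic solution.

Its monodromy operator differs in norm by $o(1)$ from $E_\eps MP_\eps$. The resolvent of the latter is uniformly bounded away from $0$ and the spectrum of $M$. So outside a disc of radius less than $1$ there is exactly one spectral point, and it is a simple eigenvalue. It must be the trivial multiplier $1$.

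For an equilibrium, we solve $S_\eps(1)x=x$ in the same way. The solution is stationary by local uniqueness.
\end{proof}

\subsection{Two classical results on slow--fast ODEs}
Part i) below is the Tikhonov--Fenichel theorem \cite{Fe}, and part ii) is the averaging theorem of Pontryagin and Rodygin \cite{PR}. All vector fields are smooth and finite-dimensional.
\begin{prop}\label{ode}
i) Consider $x'=F(x,y,\eps)$, $\eps y'=G(x,y,\eps)$. Suppose that $G(x,h(x),0)=0$, and that all eigenvalues of $G_y(x,h(x),0)$ have negative real part, for $x$ near a stable orbit $x_0$ of $x'=F(x,h(x),0)$. Then for small $\eps>0$ there is a stable orbit which tends to $(x_0,h(x_0))$ as $\eps\to0$.

ii) Consider $x'=F(x,y)$, $y'=\eps G(x,y)$. Suppose that $x'=F(x,y_0)$ has a stable cycle, and let $\ov G(y)$ be the mean of $G$ along its continuation to $y$ near $y_0$. If $y_0$ is a linearly stable equilibrium of $y'=\ov G(y)$, then for small $\eps>0$ the full system has a stable cycle near the given one.
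\end{prop}
In Propositions \ref{pers} and \ref{ode} the perturbed orbit is locally unique. In our applications the subspace $\{v=0\}$ is invariant and the same constructions apply within it, so the perturbed orbit again satisfies $v=0$.

\end{document}
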